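\documentclass[12pt]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ex}{\mathsf{E}}

\begin{document}

\title{Phase Coherence of a Phonon-Cooled Bose Gas from a Microscopic Seed through Condensation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Non-interacting bosons cooled by incoherent phonons are known to amplify a small coherent amplitude, but the equation which shows this fails when the condensate forms. We follow the full many-mode master equation through condensation, with no factorization of correlations. For smooth energy-dependent rates and any density above the critical one, we obtain all moments of the condensate field in the thermodynamic limit, and the mean field uniformly for all times. A seed of fixed size, however weak, becomes a macroscopic order parameter, because the total noise of the amplification is finite. One formula gives the onset curve, the retained phase memory and its eventual loss by diffusion. Proofs are included.
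\end{abstract}

\maketitle

\section{Introduction}

Photons in a dye-filled cavity thermalize and condense although they hardly interact with each other \cite{klaers}. Snoke and Girvin \cite{SG}, extending Ref.~\cite{SLG}, asked whether an incoherent phonon bath can by itself make such a gas phase coherent. They obtained an equation of the form
\begin{equation}
\frac{d}{dt}\langle a_0\rangle=\frac12(G-K)\langle a_0\rangle ,
\label{sg}
\end{equation}
where $G$ and $K$ are the rates of scattering into and out of the ground mode. A net influx therefore amplifies any small amplitude. As they stressed, (\ref{sg}) rests on a factorization which fails at condensation. It cannot tell us whether a seed of a few photons still controls the phase when the condensate holds a finite fraction of an arbitrarily large system.

We prove that it does, and find how strongly and for how long. In a three-dimensional box of side $L$, the seed grows as $t^{3/4}$, becomes macroscopic at times of order $L^2$, and is forgotten only at times of order $L^3$.

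Earlier work has taken three routes. The first treats the ground mode as a linear amplifier whose rates come from a Boltzmann equation. Rubo and coworkers \cite{rubo} solved this problem for a seeded polariton mode and proposed it as a memory. The idea that an early linear stage fixes the later statistics is familiar from the decay of unstable states \cite{haake}. This route omits the correlations between modes which number conservation imposes.

The second route keeps those correlations and simplifies the dynamics. Laussy and coworkers \cite{laussy} solved a two-mode model. Shishkov, Andrianov and Lozovik \cite{shishkov} treated a continuum of modes in the limit of fast thermalization, and found a linewidth of Schawlow-Townes type in three dimensions. Linewidths have also been computed for models with an explicit dye reservoir \cite{KK,VW}. Fast thermalization skips the stage in which the phase is chosen.

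The third route is the rigorous study of the limiting nonlinear equations. Convergence of the Boltzmann equation to a condensed state was proved in Refs.~\cite{BSP,EM}, and the shape of the emerging peak was found in Refs.~\cite{EMV,BDM}. Chen and Mezher \cite{CM} recently derived radiative condensation from a Hamiltonian, assuming a macroscopic initial ground-state component. In these works the system is made infinite before the time becomes large. They do not reach the times, growing with system size, at which a microscopic seed becomes macroscopic. We know of no earlier result which does so for the many-mode master equation.

We set $\hbar=1$ and work in the interaction picture, with the usual golden-rule master equation (see, e.g., Ref.~\cite{shishkov})
\begin{equation}
\dot\sigma=\sum_{i\ne j}R_{ij}\,\mathcal D[a_i^\dagger a_j]\sigma,\qquad
\mathcal D[J]\sigma=J\sigma J^\dagger-\tfrac12\{J^\dagger J,\sigma\}.
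\label{master}
\end{equation}
Factorizing (\ref{master}) gives (\ref{sg}). We make three assumptions.

First, at volume $V$ the modes have energies $0=\eps_0<\eps_1\le\dots\le\eps_M\le E_c$, with $E_c$ fixed. The density of states $\mu_V=V^{-1}\sum_i\delta_{\eps_i}$ converges weakly to a nonzero measure $\mu$, and
\begin{equation}
c_1(i/V)^{1/\gamma}\le\eps_i\le c_2(i/V)^{1/\gamma},\qquad \gamma>1,
\label{spec}
\end{equation}
for positive constants $c_1,c_2$. A three-dimensional box has $\gamma=3/2$. A two-dimensional harmonic trap of frequency $V^{-1/2}$ has $\gamma=2$.

Second, the rates obey detailed balance at inverse temperature $\beta$:
\begin{equation}
R_{ij}=V^{-1}c(\eps_i,\eps_j)\,z(\eps_i),\qquad z(x)=e^{-\beta x}.
\end{equation}
Here $c$ is any symmetric $C^2$ function on $[0,E_c]^2$ which is positive off the diagonal. Ohmic and cubic phonon spectra, $c=(y-x)^k/[z(x)-z(y)]$ with $k=1,3$, are examples.

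Third, the modes start in independent chaotic (thermal) states with mean occupations $f(\eps_i)$, where $f\ge0$ is an arbitrary continuous function. The ground mode is displaced by a seed $\alpha$, independent of $V$. The density is above the critical value:
\begin{equation}
\rho=\int f\,d\mu>\rho_c=\int\nu\,d\mu,\qquad \nu=\frac{z}{1-z}.
\end{equation}
We write $\rho_0=\rho-\rho_c$ and $N_0=\rho_0V$.

The Boltzmann equation for the particle distribution $F_t(dx)$ is
\begin{gather}
\dot F=AF+G\mu,\qquad A=G-K,\label{boltz}\\
G(x)=z(x)\!\int\! c(x,y)F(dy),\qquad K(x)=\int\! c(x,y)z(y)(F+\mu)(dy).\nonumber
\end{gather}
Its solution from $F_0=f\mu$ defines the gain of the ground mode and the noise referred to the input,
\begin{equation}
\bar g(t)=\exp\int_0^tA_s(0)\,ds,\qquad W=f(0)+\int_0^\infty\frac{G_s(0)}{\bar g(s)}\,ds .
\end{equation}
We also need the equilibrium constants
\begin{equation}
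G_*=\int c(0,y)\nu(y)\mu(dy),\qquad b=\beta\,[G_*+c(0,0)\rho_0],\qquad \Gamma=\frac{G_*}{4N_0}.
\end{equation}
Let $\xi_0,\xi_1,\dots$ be independent circular complex Gaussian variables of variance $W$, with mean $\alpha$ for $\xi_0$ and mean zero for the others. Define
\begin{equation}
\Psi_t=\xi_0\Big(\sum_{i=0}^M|\xi_i|^2e^{-b\eps_it}\Big)^{-1/2}.
\label{psi}
\end{equation}

\medskip
\noindent{\bf Theorem}. {\em The gain $\bar g(t)$ lies between two positive multiples of $(1+t)^\gamma$, so that $W<\infty$. As $V\to\infty$ the solution of (\ref{master}) has the following properties.

(a) At fixed $t$, $\langle a_0\rangle_t\to\alpha\sqrt{\bar g(t)}$.

(b) For all integers $p,q\ge0$,
\begin{equation}
\frac{\langle (a_0^{\dagger})^p a_0^{p+q}\rangle_t}{N_0^{p+q/2}}
=e^{-q^2\Gamma t}\;\mathbb E\big[|\Psi_t|^{2p}\Psi_t^{\,q}\big]+o(1).
\label{main}
\end{equation}
For $q\ge1$ the error is uniform over all $t\ge0$. For $q=0$ it is uniform over $0\le t\le SV$, for any fixed $S$.

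(c) If $t/V^{1/\gamma}\to\infty$, $s\ge0$ and $t+s=O(V)$, then for every $\alpha$, including zero,}
\begin{equation}
\langle a_0^\dagger(t)a_0(t+s)\rangle/N_0=e^{-\Gamma s}+o(1).
\label{line}
\end{equation}

The proof is in the Appendix. Equation (\ref{main}) says that $a_0/\sqrt{N_0}$ has the moments of the classical variable $\Psi_t$, multiplied by an independent Gaussian phase of variance $2\Gamma t$. The evolution has four stages.

At times of order one, part (a) justifies (\ref{sg}). The growth does not remain exponential, however. Neighboring modes compete for the same particles, and the amplitude increases only as $t^{\gamma/2}$. This power of the gain and the slope $b$ are already present in the kinetic results of Refs.~\cite{EMV,BDM}, and the same power occurs in the quenched spherical model \cite{GL}. For coherence, the important point is that $1/\bar g$ is integrable when $\gamma>1$. The same inequality makes $\rho_c$ finite.

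At times of order $V^{1/\gamma}$, the excess particles are shared among the few lowest modes, in the random proportions $|\xi_i|^2e^{-b\eps_it}$. This is the onset of true condensation, which (\ref{sg}) does not describe. Before this time $\langle a_0^\dagger a_0\rangle=o(V)$.

For $V^{1/\gamma}\ll t\ll V$, only $\xi_0$ remains, and $\Psi_t\to\xi_0/|\xi_0|$. The average is the standard mean phasor of a signal in Gaussian noise:
\begin{equation}
\frac{\langle a_0\rangle}{\sqrt{N_0}}\to\frac{\alpha}{|\alpha|}\,\frac{\sqrt\pi}{2}\,x\,e^{-x^2/2}\big[I_0(x^2/2)+I_1(x^2/2)\big],
\qquad x=\frac{|\alpha|}{\sqrt W},
\label{plateau}
\end{equation}
where $I_0,I_1$ are modified Bessel functions. The right side is nonzero for every $\alpha\neq0$, and its modulus approaches one when $|\alpha|^2\gg W$. The number of photons needed to set the phase is thus independent of the size of the system. The factorized equations give $|\langle a_0\rangle|/\langle a_0^\dagger a_0\rangle^{1/2}\to x/\sqrt{1+x^2}$ instead. For a weak seed the true value is smaller by the factor $\sqrt\pi/2$.

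For a constant kernel $c$, the noise has the closed form
\begin{equation}
W=f(0)+\frac{1}{\rho-\rho_c}\int f\,(1+\nu)\,d\mu .
\label{closed}
\end{equation}
The required seed then diverges at the condensation threshold as $(\rho-\rho_c)^{-1}$.

Finally, at times of order $V$ the phase diffuses. In a steady state, the factorized balance $G(1+N_0)=KN_0$ and (\ref{sg}) would give the decay rate $G_*/2N_0$. The true rate is half of this. The same halving is known for a laser above threshold \cite{SL,wiseman}; here it follows from number conservation. Part (c) shows that the long coherence time does not need a seed.

Some limits of the result should be stated. We start from (\ref{master}), which omits cavity loss, storage of excitations in the dye and phonon-induced energy shifts. Elastic terms with $i=j$ are also omitted; they would simply add $R_{00}/2$ to $\Gamma$. Our rates are smooth functions of the energies, which excludes the singular kernel of strictly momentum-conserving acoustic scattering. We give no rate of convergence in $V$, and we do not address the question of superfluidity raised in Ref.~\cite{SG}. Within this model, incoherent phonons alone produce a macroscopic coherent field whose phase is inherited from a microscopic seed.

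\appendix

\section{Derivation of the limit law}

We rotate the phase so that $\alpha\ge0$, and fix $p,q,S$. Constants $C$ may change from line to line but do not depend on $V$ or $t$. The norm $\|\cdot\|$ on measures is dual to $\sup|\psi|+\mathrm{Lip}\,\psi$. From (\ref{spec}) we have $M\le CV$, $C^{-1}x^\gamma\le\mu([0,x])\le Cx^\gamma$ for small $x$, and
\begin{equation}
\frac1V\sum_{0<\eps_i\le\delta}\frac1{\eps_i}\le C\delta^{\gamma-1},\qquad
\frac1V\sum_{0<\eps_i\le\delta}e^{-\eps_it}\le C(\delta^{-1}+t)^{-\gamma}.
\label{sums}
\end{equation}

{\bf Exact representation}. Let $n=(n_0,\dots,n_M)$ label Fock states, and let $e_0$ denote one particle in the ground mode. The elements $\langle n+qe_0|\sigma|n\rangle$ obey a closed equation. Put $r_{ij}(n)=R_{ij}n_j(1+n_i)$ and $r^+_{ij}(n)=r_{ij}(n+qe_0)$. The gain terms of (\ref{master}) have coefficients $\sqrt{rr^+}$, and the loss terms have coefficients
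\[
\tfrac12(r+r^+)=\sqrt{rr^+}+\tfrac12\big(\sqrt{r^+}-\sqrt r\big)^2 .
\]
This is the forward equation of a jump process with rates $\sqrt{rr^+}$, killed at the rate
\begin{equation}
h=\tfrac12G'\big(\sqrt{n_0+1+q}-\sqrt{n_0+1}\big)^2+\tfrac12K'\big(\sqrt{n_0+q}-\sqrt{n_0}\big)^2 ,
\label{h}
\end{equation}
where $G'=\sum_{j\ge1}R_{0j}n_j$ and $K'=\sum_{j\ge1}R_{j0}(1+n_j)$. With $\kappa(\ell)=\sqrt{\ell(\ell+q)}$, the process raises $n_0$ at rate $G'\kappa(n_0+1)$ and lowers it at rate $K'\kappa(n_0)$. It conserves $N=\sum_in_i$, so each sector is finite. The Feynman-Kac formula gives
\begin{equation}
\langle (a_0^{\dagger})^pa_0^{p+q}\rangle_t=\Ex\Big[\varphi(n_0(t))\,e^{-\int_0^th}\Big],\qquad
\varphi(\ell)=\frac{\ell!}{(\ell-p)!}\sqrt{\frac{(\ell+q)!}{\ell!}},
\label{fk}
\end{equation}
with $\varphi=0$ for $\ell<p$.

In $\Ex$ the initial configurations have weights $\langle n+qe_0|\sigma(0)|n\rangle\ge0$. These form a product measure of mass at most one. Its ground-mode factor is independent of $V$ and has finite moments. If $\alpha=0$ and $q\ge1$, both sides of (\ref{main}) vanish. Otherwise, probabilities below refer to the normalized measure.

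The probability that $N$ differs from its mean by more than $V^{3/4}$ is smaller than any power of $V$. Since $\varphi\le(N+q)^{p+q/2}$, we may discard that event. Then $N/V\to\rho$ uniformly, and $\varphi(n_0)/N_0^{p+q/2}$ is bounded and equals $(n_0/N_0)^{p+q/2}+o(1)$.

Let $F^V=V^{-1}\sum_in_i\delta_{\eps_i}$. Let $G_i,K_i,A_i$ be the functions in (\ref{boltz}) at $x=\eps_i$, computed with $F^V$ and $\mu_V$. They are bounded, and $|A_i-A_0|\le C\eps_i$. For $q=0$ the drift of $n_i$ is exactly $A_in_i+G_i$. Since $0\le\kappa(\ell)-\ell\le q/2$, a nonzero $q$ changes this by $O((1+n_i)/V)$ for $i\ge1$, and by $O(1)$ for $i=0$. Writing $m_i=n_i+1$, we have, uniformly in $i$,
\begin{equation}
\text{drift of }m_i=A_im_i+O(1),\qquad \text{jump rate of }m_i\le Cm_i,\qquad h\le C/m_0 .
\label{drift}
\end{equation}
In particular $\Ex\, m_i(t)\le Ce^{Ct}$.

{\bf Kinetic limit}. For any positive initial measure, Picard iteration of
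\begin{equation}
F_t=e^{\int_0^tA}F_0+\mu\int_0^tG_s\,e^{\int_s^tA}\,ds
\label{duh}
\end{equation}
gives a unique positive solution of (\ref{boltz}). It conserves mass, by the symmetry of $c$, and so is global. Since $c$ is $C^2$, the right side of (\ref{boltz}) is Lipschitz in $F$ and $\mu$ for $\|\cdot\|$, at bounded mass.

The drift of $F^V$ differs from this right side by $o(1)$. The martingale part of $\int\psi\,dF^V$ has jumps $O(1/V)$ at total rate $O(V)$. The exponential martingale inequality \cite{DN} therefore makes any fixed deviation, over a fixed time, exponentially unlikely in $V$. The unit ball of test functions is totally bounded in the supremum norm, so finitely many $\psi$ suffice. Gronwall's inequality now shows that, for any $T,\eta>0$ and large $V$,
\begin{equation}
\Pr\Big(\sup_{t\le T}\|F^V_t-F_t\|>\eta\Big)\le e^{-V/C},
\label{lln}
\end{equation}
where $F_t$ starts from $F^V_0$. The constant depends on $T,\eta$ but not on the starting configuration.

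{\bf Approach to equilibrium}. We need convergence for (\ref{boltz}) which is uniform over all initial measures of mass $\rho'\in[\rho-\rho_0/2,2\rho]$. (For convergence of individual solutions, see Refs.~\cite{BSP,EM}.) Put $U=z(F+\mu)$ and $D_\lambda=F-\lambda U$. For any $\lambda$ and any set $B$, the symmetry of $c$ gives
\begin{equation}
\dot F(B)=\int_{x\in B}\int_{y\notin B}c(x,y)\,\big[U(dx)D_\lambda(dy)-D_\lambda(dx)U(dy)\big].
\label{flux}
\end{equation}
By (\ref{duh}), $F_t$ has a density with respect to $F_0+\mu$ which is $C^1$ in time. We may thus differentiate positive parts for almost every $t$.

Take $\lambda=e^{\beta\delta}$, and let $B$ be the set where $D_\lambda$ is positive. Then $B\subset(\delta,E_c]$, and there $D_\lambda=(1-\lambda z)[F-\nu(x-\delta)\mu]$. Let $H_+$ be the mass of $[F-\nu(x-\delta)\mu]_+$ on $(\delta,E_c]$, so that $\dot H_+=\dot F(B)$. Both terms of (\ref{flux}) are nonpositive. Keep the first, with $y\le\delta/2$. There $c$ is bounded below and $D_\lambda\le-(e^{\beta\delta/2}-1)\mu$, while $U(B)\ge e^{-\beta E_c}H_+$. Hence $\dot H_+\le-H_+/C_\delta$. Letting $\delta\to0$, we find that for every $\delta'>0$ the mass of $(F_t-\nu\mu)_+$ on $(\delta',E_c]$ tends uniformly to zero. In particular $F_t([0,\delta'])\ge\rho_0/3$ for large $t$.

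Next take $\lambda=1$, so that $D_1=(1-z)(F-\nu\mu)$, and let $B$ be the set where $D_1$ is negative. Let $H_-$ be the mass of $(\nu\mu-F)_+$, so that $\dot H_-=-\dot F(B)$. Both terms of (\ref{flux}) are now nonnegative. Keep the second, with $x\ge2\delta'$ and $y\le\delta'$. For small $\delta'$ and large $t$,
\[
F([0,\delta']\setminus B)\ge\rho_0/3-\int_0^{\delta'}\nu\,d\mu\ge\rho_0/4 .
\]
Therefore $\dot H_-\le-(H_--\int_0^{2\delta'}\nu\,d\mu)/C_{\delta'}$, and $H_-\to0$ uniformly. By mass conservation, $F_t\to\nu\mu+(\rho'-\rho_c)\delta_0$ uniformly in $\|\cdot\|$.

Now restart (\ref{lln}) at each multiple of a large fixed time, over a horizon twice as long, and add the failure probabilities. With $F_*=\nu\mu+\rho_0\delta_0$, we find that for every $\eta>0$ there is a $T_\eta$ such that
\begin{equation}
\Pr\Big(\sup_{T_\eta\le t\le V^2}\|F^V_t-F_*\|>\eta\Big)\to0 .
\label{close}
\end{equation}

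Near $F_*$ the ground mode has the largest gain. Indeed,
\[
A(x)=-(1-z(x))\int c(x,y)F(dy)+\int c(x,y)D_1(dy),
\]
and $D_1=0$ at $F_*$. The functions $[c(x,\cdot)-c(0,\cdot)]/x$ are uniformly bounded and Lipschitz. Hence, uniformly in $i\ge1$,
\begin{equation}
\begin{gathered}
\frac{A_0-A_i}{\eps_i}=b(\eps_i)+O\big(\|F^V-F_*\|+\|\mu_V-\mu\|\big),\\
b(x)=\frac{1-z(x)}{x}\int c(x,y)F_*(dy).
\end{gathered}
\label{slope}
\end{equation}
The function $b(x)$ is continuous and positive on $[0,E_c]$, with $b(0)=b$. Put $b_1=\frac12\min b(x)$.

{\bf Bound on the inverse gain}. This is the main estimate. It extends the renewal structure of the deterministic problem \cite{BDM} to the random gain of the finite system,
\[
g(t)=\exp\int_0^tA_0\,ds .
\]
Let $\delta>0$ be a small constant, fixed below. Choose $\eta$ so that, for large $V$, $\|F^V-F_*\|\le\eta$ implies both $F^V([0,\delta])\ge\rho_0/2$ and $A_0-A_i\ge b_1\eps_i$ for all $i$. Let $T_0=\max(1,T_\eta)$, and let $\tau$ be the first time $t\ge T_0$ with $\|F^V_t-F_*\|>\eta$. By (\ref{close}), $\Pr(\tau\le SV)\to0$. Define
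\[
u(t)=\Ex[\,1/g(t);\ t<\tau\,],\qquad y_i(t)=\Ex[\,m_i(t)/g(t);\ t<\tau\,].
\]
On $[T_0,\tau)$ the drift of $e^{b_1\eps_it}m_i/g$ is at most $Ce^{b_1\eps_it}/g$, by (\ref{drift}). Optional stopping gives
\begin{equation}
y_i(t)\le C'e^{-b_1\eps_i(t-T_0)}+C\int_{T_0}^te^{-b_1\eps_i(t-s)}u(s)\,ds .
\label{yi}
\end{equation}
Here $C'$ depends on $T_0$, but $C$ depends on neither $T_0$ nor $\delta$.

Before $\tau$, the modes below $\delta$ hold at least $\rho_0V/2$ particles, so $u\le(2/\rho_0V)\sum_{\eps_i\le\delta}y_i$. Summing (\ref{yi}) with (\ref{sums}), and adjusting the constants, closes the inequality:
\begin{equation}
u(t)\le C'k(t-T_0)+C\int_{T_0}^tk(t-s)u(s)\,ds ,
\label{renew}
\end{equation}
where $k=\omega+V^{-1}$ and $\omega(t)=(\delta^{-1}+t)^{-\gamma}$.

We have $\int_0^\infty\omega=\delta^{\gamma-1}/(\gamma-1)$. Splitting the convolution at $t/2$ gives $\omega*\omega\le2^{\gamma+1}\omega\int_0^\infty\omega$. The function $w(t)=\omega(t)+V^{-1}e^{\Lambda t/V}$ therefore satisfies $k\le w$ and
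\[
k*w\le C_\gamma(\delta^{\gamma-1}+\Lambda^{-1})\,w .
\]
Fix $\delta$ small and $\Lambda$ large, so that $C\,k*w\le w/2$. On any bounded interval the finite supremum $X$ of $u(T_0+t)/w(t)$ obeys $X\le C'+X/2$. Thus
\begin{equation}
u(t)\le C\,(t^{-\gamma}+V^{-1}),\qquad T_0\le t\le SV .
\label{u}
\end{equation}

At fixed $t$, (\ref{lln}) and $F^V_0\to f\mu$ give $g(t)\to\bar g(t)$ in probability. Fatou's lemma then gives $1/\bar g(t)\le Ct^{-\gamma}$. For the reverse bound, $G_s(x)$ is bounded below for small $s$ and $x$, and $|A(x)-A(0)|\le Cx$. Taking the mass in (\ref{duh}) gives, for a small fixed $x_0$ and $t\ge1$,
\[
\rho/\bar g(t)\ge C^{-1}\int_0^{x_0}e^{-Cxt}\mu(dx)\ge C^{-1}t^{-\gamma}.
\]
This proves the first statement of the theorem.

We must also know that the ground mode does not fall far behind its gain. Let $\chi(\ell)=\sum_{j=1}^\ell1/\kappa(j)=\ln(\ell+1)+O(1)$. The drift of $\chi(n_0)$ is exactly
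\[
G'-K'\,\mathbf 1_{n_0\ge1}\ \ge\ G'-K'=A_0+R_{00}\ \ge\ A_0 .
\]
Hence $\chi(n_0)-\ln g$ is a submartingale. It is bounded below at $T_0$. At time $\min(\tau,SV)$ its positive part has mean at most $C+\Ex[m_0/g]$, which is at most $C+C\int_{T_0}^{SV}u\le C$. By Doob's inequality for the minimum, the event
\[
\mathcal E_L=\{\tau>SV,\ \ m_0\ge g/L\ \text{ throughout }[T_0,SV]\}
\]
has probability tending to one as $V\to\infty$ and then $L\to\infty$. On this event,
\begin{equation}
g\le CLV,\qquad h\le CL/g .
\label{good}
\end{equation}

{\bf The lowest modes}. We call a quantity {\em negligible} if it tends to zero in probability when $V\to\infty$ and then $T\to\infty$. Fix an integer $I$, and suppose that $t\to\infty$ with $t=O(V^{1/\gamma})$. For $i\le I$ put
\[
Z_i=m_i\,e^{-\int_0^tA_i}.
\]
Since $\eps_it$ is bounded, $e^{-\int A_i}\le C/g$. By (\ref{drift}), $Z_i$ has drift $O(1/g)$, and its quadratic variation grows at a rate at most $CZ_i/g$.

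Stop $Z_i$ at $\tau$. By (\ref{u}) and the maximal inequality, it exceeds a level $L'$ with probability at most $C/L'$. Stop it at that level as well. Its total drift and quadratic variation between $T$ and $t$ then have means at most $CL'(T^{1-\gamma}+t/V)$. Thus $Z_i(t)-Z_i(T)$ is negligible.

Also $\int_0^t(A_0-A_i)=b\eps_it+o(1)$ in probability, by (\ref{close}) and (\ref{slope}). Since $Z_0\ge1/L$ on $\mathcal E_L$, we conclude that
\begin{equation}
\frac{m_0(t)}{\sum_{i\le I}m_i(t)}-\frac{Z_0(T)}{\sum_{i\le I}Z_i(T)e^{-b\eps_it}}\quad\text{is negligible.}
\label{ratio}
\end{equation}

To bound the other low modes, let $Y=\sum m_i/g$, summed over $i>I$ with $\eps_i\le\delta'$. Split the integral in (\ref{yi}) at $t/2$, and use (\ref{u}) and (\ref{sums}). For $2T_0\le t\le SV$,
\begin{equation}
\Ex[Y(t);\,t<\tau]\le C\sum_{i>I}e^{-(i/V)^{1/\gamma}t/C}+C(1+Vt^{-\gamma})\,\delta'^{\,\gamma-1},
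\label{tail}
\end{equation}
with $C$ independent of $I$ and $\delta'$. On $\mathcal E_L$ these modes hold at most $CLVY$ particles. By (\ref{close}), all the modes below $\delta'$ together hold $V[\rho_0+O(\int_0^{2\delta'}\nu\,d\mu)+o(1)]$ particles, in probability, when $t\to\infty$. Letting $V\to\infty$, $I\to\infty$, $\delta'\to0$ and $L\to\infty$ in this order gives two limits in probability:
\begin{align}
\textstyle\sum_{i\le I}n_i/N_0&\to1 &&\text{if } t/V^{1/\gamma}\to\theta\in(0,\infty),\ \text{and then } I\to\infty;\label{few}\\
n_0/N_0&\to1 &&\text{if } t/V^{1/\gamma}\to\infty,\ t\le SV.\label{one}
\end{align}
For (\ref{one}) one takes $I=0$.

{\bf Dephasing}. Let $t_1/V^{1/\gamma}\to\infty$ with $t_1\le SV$. For $t\in[t_1,SV]$, (\ref{close}) and (\ref{one}) give
\[
G'=G_0-R_{00}n_0\to G_*,\qquad K'=K_0-R_{00}m_0\to G_*,
\]
where we used $z(1+\nu)=\nu$. Then (\ref{h}) gives $V(h-q^2\Gamma)\to0$ in probability, uniformly in $t$.

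To integrate over time, we distinguish two cases. Where $n_0\ge N_0/2$, $Vh$ is bounded, and bounded convergence applies. The case $n_0<N_0/2$ has probability $o(1)$ at each time, but $Vh$ may be large there. With probability tending to one, $F^V([0,\delta'])\ge3\rho_0/4$ throughout the interval. The excited modes below $\delta'$ then hold at least $N_0/4$ particles whenever $n_0<N_0/2$. On $\mathcal E_L$ this gives $h\le CL/g\le CLY/V$, with $I=0$. By (\ref{tail}), the time integral of this bound has mean at most $CL[\delta'^{\,\gamma-1}+o(1)]$. Since $\delta'$ is arbitrary,
\begin{equation}
\int_{t_1}^{SV}|h-q^2\Gamma|\,dt\to0\quad\text{in probability.}
\label{late}
\end{equation}
For earlier times, (\ref{u}) and (\ref{good}) give $\Ex[\int_T^{t_1}h;\mathcal E_L]\le CL(T^{1-\gamma}+t_1/V)$. Choosing $V^{1/\gamma}\ll t_1\ll V$, we find that
\begin{equation}
\sup_{T\le t\le SV}\Big|\int_T^th\,ds-q^2\Gamma t\Big|\quad\text{is negligible.}
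\label{deph}
\end{equation}

{\bf Output of the linear stage}. Fix $T$ and $I$. By (\ref{drift}), the occupations $n_0,\dots,n_I$ are tight on $[0,T]$. While they remain below a fixed level, jumps between these modes have rate $O(1/V)$. By (\ref{lln}), their other rates converge to those of independent birth-death processes with coefficients $G_t(0)$ and $K_t(0)$, taken from the solution of (\ref{boltz}). Coupling the jumps gives convergence in law, jointly with $\int_0^Th$.

The limit is the Feynman-Kac representation of the single-mode equations
\[
\dot\sigma_i=G_t(0)\,\mathcal D[a_i^\dagger]\sigma_i+K_t(0)\,\mathcal D[a_i]\sigma_i .
\]
Their rates grow linearly with occupation, so the solution with finite moments is unique. It is the familiar amplifier solution \cite{rubo}: a mixture of coherent states $|\sqrt{\bar g(T)}\,\xi_{i,T}\rangle$. Here $\xi_{i,T}$ is Gaussian, with mean $\alpha\delta_{i0}$ and variance $f(0)+\int_0^TG_s(0)\,ds/\bar g(s)$. This proves part (a), because $\Ex\,m_0(t)\le Ce^{Ct}$ makes $\sqrt{m_0}$ uniformly integrable.

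For a coherent state,
\[
\langle\ell+q|\zeta\rangle\langle\zeta|\ell\rangle=e^{-|\zeta|^2}\frac{|\zeta|^{2\ell}}{\ell!}\,\frac{\zeta^q}{\sqrt{(\ell+1)\cdots(\ell+q)}} .
\]
The moduli of these elements sum to at most one. For large $|\zeta|$ they concentrate at $\ell/|\zeta|^2\approx1$, and their sum approaches $(\zeta/|\zeta|)^q$. Since $\bar g(T)\to\infty$ and $W<\infty$, dominated convergence gives, for bounded continuous $\psi$,
\begin{equation}
\lim_{T\to\infty}\lim_{V\to\infty}\Ex\Big[e^{-\int_0^Th}\,\psi\big(Z_0(T),\dots,Z_I(T)\big)\Big]
=\mathbb E\Big[\Big(\frac{\xi_0}{|\xi_0|}\Big)^q\psi\big(|\xi_0|^2,\dots,|\xi_I|^2\big)\Big].
\label{out}
\end{equation}
The limiting measure gives no mass to $|\xi_0|=0$, so $\psi$ need only be continuous away from that set.

{\bf Completion of the proof}. The case $p=q=0$ is trivial. Otherwise, to obtain uniformity in (\ref{main}) it suffices to treat an arbitrary sequence of times $t=t_V$. Pass to a subsequence along which $t$, $t/V$, $t/V^{1/\gamma}$ and every $\eps_it$ converge in $[0,\infty]$. Let $\theta=\lim t/V^{1/\gamma}$. There are four cases.

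If $0<\theta<\infty$, insert (\ref{ratio}), (\ref{few}) and (\ref{deph}) into (\ref{fk}). Apply (\ref{out}) with
\[
\psi=\Big(x_0\Big/\sum_{i\le I}x_ie^{-b\lim\eps_it}\Big)^{p+q/2},
\]
and let $I\to\infty$. By (\ref{spec}), the omitted part of the sum in (\ref{psi}) has uniformly small mean. This gives (\ref{main}).

If $\theta=0$, the right side of (\ref{main}) tends to zero, since the denominator of (\ref{psi}) diverges. For bounded $t$ the left side tends to zero because $\Ex\,m_0\le C$. For $t\to\infty$, use $n_0/N_0\le Cm_0/\sum_{i\le I}m_i$ with (\ref{ratio}) and (\ref{out}). The left side is asymptotically at most $C\,\mathbb E[(|\xi_0|^2/\sum_{i\le I}|\xi_i|^2)^{p+q/2}]$, which vanishes as $I\to\infty$.

If $\theta=\infty$ and $t=O(V)$, use (\ref{one}), (\ref{deph}), and (\ref{out}) with $\psi=1$. Both sides equal $e^{-q^2\Gamma t}\,\mathbb E(\xi_0/|\xi_0|)^q+o(1)$.

If $t/V\to\infty$ and $q\ge1$, use $h\ge0$. For every $S$ the left side is at most $C\,\Ex\,e^{-\int_0^{SV}h}\le Ce^{-q^2SG_*/4\rho_0}+o(1)$, with $C$ independent of $S$. Both sides therefore tend to zero. This proves part (b).

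For part (c), the two-time function is given by the quantum regression formula, in which $\sigma(t)a_0^\dagger$ is evolved for a time $s$. Its relevant elements are
\[
\langle n+e_0|\sigma a_0^\dagger|n\rangle=\sqrt{n_0+1}\,\langle n+e_0|\sigma|n+e_0\rangle .
\]
We therefore run the process with $q=0$ until $t$, remove one ground-mode particle if there is one, and continue with $q=1$. This gives
\[
\langle a_0^\dagger(t)a_0(t+s)\rangle=\Ex\Big[\sqrt{n_0(t^-)\,m_0(t+s)}\;e^{-\int_t^{t+s}h}\Big].
\]
The bounds (\ref{drift}) hold on both time intervals. The switch lowers $m_0$, moves $F^V$ by $O(1/V)$, and changes $\chi(n_0)$ by $O(1)$. Thus (\ref{close}), (\ref{u}) and (\ref{good}) still hold, and so do (\ref{one}) and (\ref{late}) with $t_1=t$. These give (\ref{line}).

Finally, if $c$ is constant, then $G(x)=c\rho z(x)$ and $A(0)-A(x)=c\rho[1-z(x)]$. Divide (\ref{duh}) by $\bar g(t)$ and integrate over $x$ and $t$. With $Q=\int_0^\infty dt/\bar g(t)<\infty$, the result is
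\[
\rho Q=\frac1{c\rho}\int f\,(1+\nu)\,d\mu+\rho_cQ .
\]
Since $W=f(0)+c\rho Q$, this proves (\ref{closed}).

\end{document}
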